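\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\seqs}[1]{{}^{#1}2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tf}{\mathfrak{tf}}
\begin{document}
\begin{abstract}
Hart and van der Steeg proved that, of any two reals in an iterated Sacks
extension, one is the image of the other under a continuous function from the
ground model. We give a short proof, directly from the definition of the
iteration, in which one construction serves for all stages.
\end{abstract}
\title[The ground model functions are transitive]
{A short proof that the ground model functions are transitive in the Sacks model}
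\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{HS} Hart and van der Steeg asked how many continuous self-maps of the
Cantor set are needed to link any two of its points. They showed that after a
countable support iteration of Sacks forcing the maps coded in the ground model
suffice, so that the number can be less than $\mathfrak c$.

\begin{definition}[\cite{HS}]
A family $\mathcal F$ of continuous self-maps of the Cantor set is transitive if
each pair of points $x,y$ satisfies $f(x)=y$ or $f(y)=x$ for some
$f\in\mathcal F$. The least size of such a family is denoted by $\tf$.
\end{definition}

Stepr\=ans \cite{St} and Ciesielski and Pawlikowski \cite{CP} obtained similar
coverings of the plane by smooth functions. Geschke, Kojman, Kubi\'s and
Schipperus \cite{GKKS} showed that on the Cantor set one can use Lipschitz
functions.

The proofs of the theorem of \cite{HS} that we know of follow one of two routes.
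The first uses the fusion machinery of Baumgartner and Laver \cite{BL}: orderings
indexed by a finite set $F$ and an integer $n$, maps from $F$ into $\seqs n$ that
are consistent with a condition, amalgamation, and factoring of the iteration.
This is the route of \cite{HS}, where successor and limit stages get separate
constructions. It is also the route of Miller's analysis of new reals
\cite[Lemmas 5 and 6]{M}, which involves an induction on $|F|$; a detailed account
is in \cite[Section 3]{HSZ}. The second route, taken by Kanovei \cite{K} and in
\cite{CP}, first replaces conditions by compact subsets of powers of the Cantor
set and names by continuous functions, and then carries out a fusion of those sets.

Here we do without either apparatus. We build a single binary tree of ordinary
conditions, as in Sacks' proof of minimality \cite{Sa}. The two successors of a
node disagree about one digit of $x$ and agree about the next digit of $y$, so the
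tree is itself a procedure for computing $y$ from $x$. Two observations make this
work. First, whichever coordinate is due to be split, the disagreement about $x$
can be produced from the \emph{largest coordinate used so far} onwards, and there
the conditions on one level of the tree may be chosen independently. This removes
the distinction between successor and limit stages. Second, a condition that
forces the generic filter to follow a branch of the tree can be written down at
once, with the help of K\"onig's lemma and the Cantor--Bendixson theorem.

Two of our ingredients are borrowed. Our trees of conditions, and the way in which
one member of a level is strengthened, are adapted from the splitting systems of
compact sets in \cite{K}. Separating values of $x$ by tails of conditions is the
idea of the limit case in \cite{HS}.

Section~2 fixes the notation and reduces the main theorem to a statement about a
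new real, which is proved in section~3. Section~4 is not needed for the main
theorem; it shows that the same construction yields Lipschitz functions.

\section{Notation and Preliminaries}

A real is an element of the Cantor set $\seqs\omega$. For
$\sigma\in\seqs{<\omega}$ and $i<2$ we write $\sigma i$ for $\sigma$ followed
by~$i$. The set of infinite branches of a tree $T\subseteq\seqs{<\omega}$ is $[T]$.

The ground model $V$ is any model of $ZFC$, and $\PP_\alpha$ is the countable
support iteration of Sacks forcing of length $\alpha$. Thus a condition is a
function $p$ on $\alpha$ such that each $p(\xi)$ is a $\PP_\xi$-name, forced by
every condition to be a perfect tree, and $p(\xi)$ is the canonical name for
$\seqs{<\omega}$ outside a countable set $\supp(p)$. Unlike \cite{BL} and
\cite{HS} we write $q\le p$ when $q$ is the stronger condition, that is, when
$q\res\xi\Vdash q(\xi)\subseteq p(\xi)$ for all $\xi<\alpha$. We put
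$p^\delta=p\res[\delta,\alpha)$.

A generic filter $G_\alpha$ induces generic filters $G_\xi$ on $\PP_\xi$ and models
$V_\xi=V[G_\xi]$ for $\xi\le\alpha$. The Sacks real added at coordinate $\xi$ is
$s_\xi$. When working in $V_\xi$ or a larger model we write $p(\xi)$ also for the
tree that it names. We use two elementary facts.
\begin{enumerate}
\item[(F1)] If $h\in\PP_\delta$ and $h\le p\res\delta$, then $h\cup p^\delta$ is a
condition and $h\cup p^\delta\le p$.
\item[(F2)] $p\in G_\alpha$ if and only if $s_\xi\in[p(\xi)]$ for all $\xi<\alpha$.
\end{enumerate}
Only the `if' part of (F2) needs a word. Let $r\in G_\alpha$ force the right-hand
side. Then $r\le p$, since otherwise an extension of some $r\res\xi$ would force a
node $t$ into $r(\xi)\setminus p(\xi)$, and we could go on to force
$t\subset s_\xi$ below $r$.

A continuous $f:\seqs\omega\to\seqs\omega$ is \emph{coded in $V$} if there is an
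order-preserving map $\phi:\seqs{<\omega}\to\seqs{<\omega}$ in $V$ with
$f(a)=\bigcup_n\phi(a\res n)$ for all $a$. Let $\mathcal G$ be the family of these
functions.

\begin{theorem}[Main Theorem, \cite{HS}]\label{main}
For each ordinal $\alpha$, the family $\mathcal G$ is transitive in $V_\alpha$.
\end{theorem}

\begin{proof}
Given reals $x,y\in V_\alpha$, let $\gamma$ be least with $x,y\in V_\gamma$. The
models form a chain, so one of the two reals, say $x$, lies in no $V_\delta$ with
$\delta<\gamma$. Theorem~\ref{new} below, applied to $\gamma$, gives
$f\in\mathcal G$ with $f(x)=y$.
\end{proof}

If $V\models CH$, then there are only $\aleph_1$ codes in $V$, while
$\PP_{\omega_2}$ preserves cardinals and forces $\mathfrak c=\aleph_2$ \cite{BL}.
This gives the consistency result.

\begin{corollary}[\cite{HS}]
Over a model of $CH$, the poset $\PP_{\omega_2}$ forces
$\tf\le\aleph_1<\mathfrak c$.
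\end{corollary}

\section{A real that is new in $V_\alpha$ can be mapped onto every real
of $V_\alpha$}

In this section conditions belong to $\PP_\alpha$ unless we say otherwise, and
$\dot x$ and $\dot y$ are names for reals. We begin with the lemma that supplies
the two successors of a node.

\begin{lemma}\label{fork}
Let $\delta<\alpha$ and $p\Vdash\dot x\notin V_\delta$. Then there are $k\in\omega$
and $r_0,r_1\le p$ such that $r_0\res\delta=r_1\res\delta$ and
$r_i\Vdash\dot x(k)=i$ for $i<2$.
\end{lemma}

\begin{proof}
Take a generic $G_\alpha$ containing $p$. The set
\[
R=\{\langle k,i\rangle:\text{some $r\le p$ with $r\res\delta\in G_\delta$ forces
$\dot x(k)=i$}\}
\]
belongs to $V_\delta$ and includes the graph of $x$. As $x\notin V_\delta$, the
inclusion is proper, so $\langle k,0\rangle,\langle k,1\rangle\in R$ for some $k$.
Take a witness for each of these pairs and, using (F1), replace their restrictions
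to $\delta$ by a common extension in $G_\delta$.
\end{proof}

We now describe our trees of conditions. In passing from level $n$ to level $n+1$
one coordinate $\beta_n<\alpha$ will be split. Given $\beta_0,\dots,\beta_{n-1}$
and $\xi<\alpha$, define an equivalence relation on $\seqs n$ by
\[
\sigma\sim_\xi\tau\quad\text{if}\quad
\sigma(m)=\tau(m)\text{ for all $m<n$ with $\beta_m\le\xi$}.
\]
These relations get finer as $\xi$ grows. A family of conditions
$\langle p_\sigma:\sigma\in\seqs n\rangle$ is \emph{coherent} if $p_\sigma(\xi)$
and $p_\tau(\xi)$ are the same name whenever $\sigma\sim_\xi\tau$.

\begin{definition}
A splitting system consists of ordinals $\beta_n<\alpha$ for $n\in\omega$ and
conditions $p_\sigma$ for $\sigma\in\seqs{<\omega}$ such that
\begin{enumerate}
\item[(a)] each level $\langle p_\sigma:\sigma\in\seqs n\rangle$ is coherent, and
$p_{\sigma0},p_{\sigma1}\le p_\sigma$ for all $\sigma$;
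\item[(b)] if $\sigma\in\seqs n$, then $\PP_{\beta_n}$ forces
$[p_{\sigma0}(\beta_n)]\cap[p_{\sigma1}(\beta_n)]=\emptyset$;
\item[(c)] each element of $A=\bigcup_\sigma\supp(p_\sigma)$ equals $\beta_n$ for
infinitely many $n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{branch}
For every splitting system there is a condition $q$ forcing that for each $n$
there is $\sigma\in\seqs n$ with $p_\sigma\in G_\alpha$.
\end{lemma}

\begin{proof}
In $V_\xi$ define the trees
\[
S_\xi=\{\sigma:p_\sigma\res\xi\in G_\xi\}\quad(\xi\le\alpha),\qquad
T_\xi=\bigcap_{n\in\omega}\ \bigcup_{\sigma\in S_\xi\cap\seqs n}p_\sigma(\xi)
\quad(\xi\in A).
\]
We have to force that $S_\alpha$ is infinite.

We claim that if $\xi\in A$ and $S_\xi$ is infinite, then $T_\xi$ has a perfect
subtree in $V_\xi$. Work in $V_\xi$. By K\"onig's lemma $S_\xi$ has a branch $z$.
Let $W$ be the set of reals that agree with $z$ at every $n$ with $\beta_n\ne\xi$;
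it is uncountable by (c). For $w\in W$ coherence gives
$p_{w\res n}\res\xi=p_{z\res n}\res\xi\in G_\xi$ for all $n$. Hence $w$ is a branch
of $S_\xi$ and the trees $p_{w\res n}(\xi)$ decrease with $n$. By compactness they
have a common branch $a_w$, and $a_w\in[T_\xi]$. If $w,w'\in W$ first differ at
$n$, then $\beta_n=\xi$, so $a_w\ne a_{w'}$ by (b). Thus the closed set $[T_\xi]$
is uncountable, and the claim follows from the Cantor--Bendixson theorem.

For $\xi\in A$ let $q(\xi)$ name a perfect tree that is contained in $T_\xi$ in
case $S_\xi$ is infinite. For $\xi\notin A$ let $q(\xi)$ be the canonical name for
$\seqs{<\omega}$. Since $A$ is countable, $q$ is a condition.

Suppose $q\in G_\alpha$. We show by induction on $\xi\le\alpha$ that $S_\xi$ meets
every $\seqs n$. By (F2),
\[
S_\xi=\{\sigma: s_\eta\in[p_\sigma(\eta)]\text{ for all }\eta<\xi\}.
\]
So $S_0=\seqs{<\omega}$, and for limit $\xi$ the set $S_\xi\cap\seqs n$ is the
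intersection of a decreasing sequence of nonempty finite sets. If $\xi\notin A$,
then $S_{\xi+1}=S_\xi$. If $\xi\in A$, then $s_\xi\in[q(\xi)]\subseteq[T_\xi]$. A
branch of a finite union of trees is a branch of one of them, so for every $n$
there is $\sigma\in S_\xi\cap\seqs n$ with $s_\xi\in[p_\sigma(\xi)]$, and this
$\sigma$ belongs to $S_{\xi+1}$.
\end{proof}

\begin{theorem}\label{new}
Let $x$ and $y$ be reals in $V_\alpha$, with $x\notin V_\delta$ for all
$\delta<\alpha$. Then $f(x)=y$ for some $f\in\mathcal G$.
\end{theorem}

\begin{proof}
For $\alpha=0$ take a constant function. Let $\alpha>0$ and let $p$ force that
$\dot x\notin V_\delta$ for all $\delta<\alpha$. By density it suffices to find $f$
coded in $V$ and a condition compatible with $p$ that forces $f(\dot x)=\dot y$. In
$V$ we build a splitting system with $p_\emptyset=p$, together with numbers
$k_\sigma\in\omega$ and $e_\sigma<2$, such that
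\begin{equation}\label{read}
p_{\sigma i}\Vdash\text{``$\dot x(k_\sigma)=i$ and $\dot y(n)=e_\sigma$''}
\qquad(\sigma\in\seqs n,\ i<2).
\end{equation}
As supports are countable, the usual bookkeeping lets us choose the $\beta_n$
along the way so that (c) holds. Suppose that level $n$ and $\beta_n$ are given,
and put $\delta=\max\{\beta_0,\dots,\beta_n\}<\alpha$.

\medskip\noindent\textbf{Step 1: below $\delta$.}
Start with the coherent family $h_\sigma=p_\sigma\res\delta$ in $\PP_\delta$. We
strengthen it by treating the $\sigma\in\seqs n$ one after another. At the turn of
$\sigma$, extend $h_\sigma\cup p_\sigma^\delta$ to a condition that forces a value
$e_\sigma$ for $\dot y(n)$, and apply lemma~\ref{fork} to that condition. We get
$k_\sigma$ and $r_{\sigma0},r_{\sigma1}\le p_\sigma$, which force the statements in
\eqref{read} and have the same restriction $h\le h_\sigma$ to $\delta$. Now
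\[
\text{redefine $h_\tau(\xi)$ to be $h(\xi)$ whenever $\xi<\delta$ and
$\tau\sim_\xi\sigma$.}
\]
The family stays coherent, and $h_\sigma$ becomes $h$. For a fixed $\tau$ the
coordinates concerned form an initial segment $\gamma\le\delta$, and before the
change we had $h\res\gamma\le h_\sigma\res\gamma=h_\tau\res\gamma$. So by (F1)
each $h_\tau$ only gets stronger. After the last turn we therefore have
$h_\sigma\le r_{\sigma i}\res\delta$ for all $\sigma$ and $i$.

\medskip\noindent\textbf{Step 2: from $\delta$ on.}
Put $p_{\sigma i}=h_\sigma\cup r_{\sigma i}^\delta$. Then
$p_{\sigma i}\le r_{\sigma i}\le p_\sigma$, and \eqref{read} holds. The new level is
coherent: for $\xi<\delta$ because the $h_\sigma$ are coherent, and for
$\xi\ge\delta$ because then $\sim_\xi$ is equality on $\seqs{n+1}$.

\medskip\noindent\textbf{Step 3: at $\beta_n$.}
Any two perfect trees have perfect subtrees without a common branch. Replace each
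pair of names $\langle p_{\sigma0}(\beta_n),p_{\sigma1}(\beta_n)\rangle$ by a pair of
names for such subtrees, using the same replacement for equal pairs. This
strengthens the conditions and secures (b). Coherence is kept, for if
$\sigma i\sim_{\beta_n}\tau j$, then $i=j$ and the pairs belonging to $\sigma$ and
$\tau$ were equal. The construction is complete.

\medskip
For a real $a$ define $\sigma_n\in\seqs n$ and $f(a)$ by
\begin{equation}\label{run}
\sigma_0=\emptyset,\qquad\sigma_{n+1}=\sigma_n{}^\frown a(k_{\sigma_n}),\qquad
f(a)(n)=e_{\sigma_n}.
\end{equation}
Each digit of $f(a)$ is computed from finitely many digits of $a$ by a rule that
lies in $V$, so $f$ is continuous on all of $\seqs\omega$ and coded in $V$.

Let $q$ be given by lemma~\ref{branch}. It forces $p_\emptyset\in G_\alpha$, so it
is compatible with $p$. Suppose $q\in G_\alpha$, fix $n$, and take
$\tau\in\seqs{n+1}$ with $p_\tau\in G_\alpha$. By \eqref{read} we have
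$\tau(m)=x(k_{\tau\res m})$ for all $m\le n$. So for $a=x$ the recursion
\eqref{run} produces $\sigma_n=\tau\res n$, and $f(x)(n)=e_{\tau\res n}=y(n)$.
\end{proof}

This finishes the proof of the main theorem. The supplement on homeomorphisms in
\cite{HS} follows without a further forcing argument.

\begin{corollary}
If neither of the reals $x,y\in V_\alpha$ lies in any $V_\delta$ with
$\delta<\alpha$, then some autohomeomorphism of $\seqs\omega$ coded in $V$ maps $x$
to $y$.
\end{corollary}

\begin{proof}
Take $f,g\in\mathcal G$ with $f(x)=y$ and $g(y)=x$. Graphs of continuous functions
are closed and nowhere dense. So theorem~\ref{main}, applied to the even and odd
halves of a real, puts that real in a closed nowhere dense set coded in $V$. Let
$N$ be such a set containing both $x$ and $y$. The closed set
$L=\{a\in N:f(a)\in N,\ g(f(a))=a\}$ is coded in $V$ and contains $x$, and $f$ is
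one-to-one on it. By \cite{KR}, each homeomorphism between closed nowhere dense
subsets of $\seqs\omega$ extends to an autohomeomorphism. Apply this in $V$ to
$f\res L$. By absoluteness the extension is still an autohomeomorphism that agrees
with $f$ on $L$ in $V_\alpha$.
\end{proof}

\begin{remark}
The main theorem fails for Sacks reals added side by side, because these are
mutually generic; see \cite[Section 4]{HS}. The step of our proof that has no
analogue for a product is the definition of $q$ in lemma~\ref{branch}, where the
tree $q(\xi)$ depends on $G_\xi$.
\end{remark}

\section{The main theorem and Lipschitz functions}

Call $f$ \emph{$1$-Lipschitz} if $a\res k=b\res k$ always implies
$f(a)\res k=f(b)\res k$. The following sharper form of the main theorem is
essentially due to \cite{GKKS}. It comes out of our construction once
lemma~\ref{fork} is refined. The choice between two kinds of forks below
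corresponds to the choice of a colour for a homogeneous set in that paper.

\begin{theorem}
For each ordinal $\alpha$, the $1$-Lipschitz members of $\mathcal G$ form a
transitive family in $V_\alpha$.
\end{theorem}

\begin{proof}
As before we may assume that $\alpha>0$ and work below a condition $p$ forcing
$\langle\dot x,\dot y\rangle\notin V_\delta$ for all $\delta<\alpha$. An
\emph{$x$-fork of $r$ at $\delta$} is a pair $r_0,r_1\le r$ with
$r_0\res\delta=r_1\res\delta$ such that, for some $k$ and $v\in\seqs k$,
\[
r_i\Vdash\text{``$\dot x(k)=i$ and $\dot y\res k=v$''}\qquad(i<2).
\]
Interchanging $\dot x$ and $\dot y$ defines a \emph{$y$-fork}.

Every $r\le p$ has a fork of one of the two kinds at every $\delta<\alpha$. To see
this take a generic $G_\alpha$ containing $r$. Consider the pairs
$\langle u,v\rangle$ of finite sequences of equal length such that some $r'\le r$
with $r'\res\delta\in G_\delta$ forces $u\subset\dot x$ and $v\subset\dot y$. They
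form a tree in $V_\delta$ with the branch $\langle x,y\rangle\notin V_\delta$, so
some node has two immediate successors. Their witnesses yield a fork, as in
lemma~\ref{fork}.

A fork of $r$ at $\delta$ is also a fork of each weaker condition, and at each
smaller ordinal. So if some $p'\le p$ has no $x$-fork at some $\delta_0<\alpha$,
then each extension of $p'$ has $y$-forks at all $\delta\in[\delta_0,\alpha)$, and
hence at all $\delta<\alpha$. After extending $p$ and interchanging the names if
necessary, we may thus assume that each $r\le p$ has $x$-forks at all
$\delta<\alpha$.

Carry out the construction of theorem~\ref{new}, taking for
$r_{\sigma0},r_{\sigma1}$ an $x$-fork of $h_\sigma\cup p_\sigma^\delta$ at $\delta$.
In place of \eqref{read} we get
\[
p_{\sigma i}\Vdash\text{``$\dot x(k_\sigma)=i$ and $\dot y\res k_\sigma=v_\sigma$''}.
\]
Along a branch of $\seqs{<\omega}$ the $v_\sigma$ are pairwise compatible, and their
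lengths $k_\sigma$ are distinct because $p_{\sigma i}$ has decided
$\dot x(k_\sigma)$. So with $\sigma_n$ as in \eqref{run} we can define
$f(a)=\bigcup_n v_{\sigma_n}$, and the condition $q$ of lemma~\ref{branch} again
forces $f(\dot x)=\dot y$. Suppose $a\res k=b\res k$. If the recursions for $a$ and
$b$ never part, then $f(a)=f(b)$. If they part at $\sigma$, then $k_\sigma\ge k$,
and both $f(a)$ and $f(b)$ extend $v_\sigma$. Hence $f$ is $1$-Lipschitz.
\end{proof}

\end{document}
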